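\documentclass[aps,prl,letterpaper,twocolumn,floatfix,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Exact duality between timelike and spacelike Ryu-Takayanagi surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the area of the Ryu-Takayanagi surface of a timelike strip, including its part behind a horizon, is encoded on a boundary Cauchy surface. Above three bulk dimensions such a relation was known for the vacuum and for the leading thermal correction. We obtain exact relations. For every analytic static planar black hole, with arbitrary matter, we give the timelike area explicitly in terms of the equal-time area and its second time derivative. For time-dependent, inhomogeneous analytic solutions of the nonlinear vacuum Einstein equations with the symmetry of the strip, we prove that the equal-time areas, their first time derivatives and the energy density suffice. We also prove that no linear relation of finite order holds for all states in $d\geq3$ boundary dimensions. The response of a strip of duration $t_0$ to a gravitational wave of frequency $\omega$ grows as $\exp[\frac{\omega t_0}{2}\cot\frac{\pi}{2(d-1)}]$, whereas spacelike areas remain polynomially bounded.
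\end{abstract}

\maketitle

\section{Introduction}

Black hole complementarity asserts that the interior of a black hole is encoded in exterior degrees of freedom \cite{Susskind}. In AdS/CFT one can look for a classical version of this statement in the areas of Ryu-Takayanagi (RT) surfaces, which compute entanglement entropy (EE) \cite{RT,HRT}. In a static black hole the surfaces of equal-time strips stay outside the horizon. Timelike EE \cite{Doi} is described instead by extremal surfaces in the complexified geometry \cite{Heller1,Heller2}, and has been developed into a probe of the interior \cite{Anegawa,Afrasiar,LiYang}.

Guo, He and Zhang found that, for a class of states in two dimensions, timelike EE is a linear combination of spacelike EE and its first time derivative \cite{GHZ}. Guo and Xu interpreted this as a duality between RT surfaces inside and outside the horizon \cite{GuoXu}. Their relation is exact for the BTZ black hole and for pure AdS$_{d+1}$. For the planar Schwarzschild black hole with $d\ge3$ it holds at the leading thermal order. They left metrics with two independent blackening functions as an open problem. They also argued from causality that a duality should hold in general states, with contributions from unspecified further operators \cite{GuoXu,GuoEssay}.

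Later work has treated higher-curvature corrections \cite{Higher}, the first law of timelike EE \cite{FirstLaw} and time-dependent states in two dimensions \cite{LiuGuoHe,Bernamonti}. Closest to our methods is the work on metric reconstruction. Bilson recovered the radial metric function from equal-time strips by Abel inversion \cite{Bilson}. Chae recovered stationary homogeneous metrics from a two-parameter family of boosted strips \cite{Chae}, and Feng, Chen and Wu inverted timelike EE itself in static backgrounds \cite{Feng}. These inversions require a metric that depends only on the radial coordinate. To our knowledge the duality for $d\geq3$ has not been obtained beyond the leading thermal order, or for general time-dependent states.

In this Letter we establish three results. First, we give an exact and explicit duality for all analytic static planar black holes. The relation of \cite{GuoXu} is its first term. Second, we prove the duality for analytic states of pure Einstein gravity with arbitrary dependence on time and on the coordinate across the strip. Only one further operator is needed, the energy density. Third, we show that the linear, finite-order form of the duality proposed in \cite{GuoXu} cannot hold for general states when $d\geq3$. All derivations are given in the Supplementary Material.

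\section{General setup for the Ryu-Takayanagi surface}

We set the AdS radius to one and write $n=d-1$. The edges of a strip extend along $\vec y\in\mathbb R^{d-2}$ and are located at $X=(t,x)$ and $X'=(t',x')$. Let $\A(t,x;t',x')$ be the area of its extremal surface per unit $\vec y$ volume, with cutoff $z=\delta$. We will use the constants
\begin{equation}\label{cm}
c_m=2\int_0^1\frac{u^{m+n-1}du}{\sqrt{1-u^{2n}}}=\frac{\sqrt\pi\,\Gamma(\frac{m+n}{2n})}{n\,\Gamma(1+\frac{m}{2n})}.
\end{equation}
In pure AdS with $d\ge3$, a strip of proper width $\ell$ has its turning point at $z=\ell/c_1$ and area
\begin{equation}
\A_{\rm vac}(\ell)=\frac{1}{d-2}\left(\frac{2}{\delta^{d-2}}-\frac{c_1^{\,d-1}}{\ell^{\,d-2}}\right).
\end{equation}

We follow the prescription of \cite{GuoXu}. The surface for a timelike strip of duration $t_0$ is obtained from that of a small Euclidean strip of width $\tau_0$ by the continuation $\tau_0\to it_0$. Larger strips are reached by further continuation. This is the vacuum-connected saddle of \cite{Heller1,Heller2}, and $\A$ always refers to this family.

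The static backgrounds are
\begin{equation}\label{static}
ds^2=\frac1{z^2}\left(-f(z)dt^2+\frac{dz^2}{g(z)}+dx^2+d\vec y^{\,2}\right),
\end{equation}
with a horizon at $z=z_h$. We assume that $f$ and $g$ are positive and analytic on $[0,z_h)$, with $f(0)=g(0)=1$. No field equations are imposed on them. The area is an integral from $z=\delta$ to a complex turning point. As in \cite{GuoXu}, we take a path that first runs to $z_h$, and split the area there as $\A=\A_{\rm out}+\A_{\rm in}$.

For general states we use Fefferman-Graham coordinates,
\begin{align}\label{FG}
ds^2&=\frac{1}{z^2}\left(dz^2+\gamma_{ab}dX^adX^b+\gamma_{yy}d\vec y^{\,2}\right),\nn\\
\gamma_{\mu\nu}&=\eta_{\mu\nu}+z^dT_{\mu\nu}(t,x)+O(z^{d+1}).
\end{align}
Here $d\geq3$, the indices $a,b$ run over $t,x$, and $\gamma_{\mu\nu}(z,t,x)$ is analytic up to $z=0$. The metric solves the vacuum Einstein equations with negative cosmological constant. The boundary stress tensor is $\frac{d}{16\pi G_N}T_{\mu\nu}$. We write $E=T_{tt}$, $J=T_{tx}$ and $P=T_{xx}$. Tracelessness fixes $T_{yy}$, and conservation gives
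\begin{equation}\label{cons}
\p_tE=\p_xJ,\qquad \p_tJ=\p_xP .
\end{equation}
The pressure $P(t,x)$ is an arbitrary analytic function, which describes the gravitational radiation in the bulk. The stress tensor at $t=0$ therefore does not determine the state.

\section{The duality}

\textit{Static black holes.}\ Consider (\ref{static}) with any $d\geq2$. From $\A=\A(0,0;t,x)$, evaluated at $t=0$ and $x=\ell>0$, define $\zeta$ and $\tilde\ell$ by
\begin{equation}\label{data}
\zeta^{-n}=\p_x\A,\qquad \tilde\ell=-\frac{\p_x\A}{\p_t^2\A}.
\end{equation}
We regard $\ell$, $\tilde\ell$ and $\A_s=\A(0,0;0,\ell)$ as functions of $\zeta$. The first two have convergent expansions $\ell=\sum_{m\geq1}\ell_m\zeta^m$ and $\tilde\ell=\sum_{m\ge1}\tilde\ell_m\zeta^m$. Set
\begin{align}
U(z)&=\sum_{m\geq1}\frac{\ell_m}{c_m}z^m,\qquad V(z)=\sum_{m\ge1}\frac{\tilde\ell_m}{c_m}z^m,\label{UV}\\
\tau_m&=c_m\,[z^m]\;U\,(U/V)^{\frac{m-n}{2n}},\label{taum}
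\end{align}
where $[z^m]$ extracts a Taylor coefficient. All these quantities are built from spacelike surfaces outside the horizon. The duality is
\begin{align}\label{dual}
it_0&=\sum_{m\geq1}\tau_m\zeta^m,\nn\\
\A_{\rm in}&=\A_s(\zeta)+\sum_{m\geq1}\frac{m(\tau_m-\ell_m)}{m-n}\,\zeta^{m-n}-\A_{\rm out}.
\end{align}
The term $m=n$ stands for its limit, $\frac12c_n[z^n]U\log(U/V)$. The first line fixes $\zeta=it_0/c_1+\dots$, and $\A_s$ is evaluated there by its own convergent expansion. The series have a nonzero radius of convergence. Thus (\ref{dual}) is an identity between analytic functions, and it holds along every continuation of the saddle. The exterior part is given by the same data,
\begin{equation}\label{out}
\A_{\rm out}=2\int_\delta^{z_h}\frac{U\,dz}{z^{d}\sqrt{1-(z/\zeta)^{2n}V/U}} .
\end{equation}

The metric functions do not appear in (\ref{data})--(\ref{out}), so one formula covers charged and hairy black holes, including $f\neq g$. If $f=g$, then $V=U^3/z^2$ and the equal-time area alone is enough. In general the second time derivative is necessary. At fixed $g$, the equal-time area and its first time derivative at $x\neq0$ are independent of $f$, while every change of $f$ changes the timelike area.

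For the BTZ black hole with $z_h=1$ we have $\ell=2\,{\rm artanh}\,\zeta$ and $\A_s=\log\frac{4\zeta^2}{\delta^2(1-\zeta^2)}$. The first line of (\ref{dual}) becomes $it_0=2\arctan\zeta$, and the sum in the second line is $\log\frac{1-\zeta^2}{1+\zeta^2}$. This gives the known result $\A_{\rm in}+\A_{\rm out}=2\log(\frac2\delta\sinh\frac{t_0}2)+i\pi$.

\textit{Schwarzschild black holes.}\ For $f=g=1-z^d$ only $m=dk+1$ contributes, and (\ref{taum}) reduces to
\begin{equation}\label{rk}
r_k\equiv\frac{\tau_{dk+1}}{\ell_{dk+1}}=\frac{\left(1-\frac{dk+1}{2(d-1)}\right)_k}{\left(\frac12\right)_k},
\end{equation}
where $(\cdot)_k$ is the rising factorial. Write the thermal corrections for $d\geq3$ as $\alpha_d\ell^2+\alpha'_d\ell^{d+2}+\dots$ for the spacelike strip and $\beta_dt_0^2+\beta'_dt_0^{d+2}+\dots$ for the timelike strip. The cases $k=1,2$ give
\begin{align}\label{second}
\beta_d&=-\frac{d-3}{d-1}\,\alpha_d,\nn\\
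\beta'_d&=i^d\left[\frac{2d-5}{(d-1)^2}\,\alpha'_d+\frac{2(d-2)^2}{(d-1)^3c_1^{\,d-1}}\,\alpha_d^2\right].
\end{align}
The first line is the ratio found in \cite{GuoXu}. At the next order a term quadratic in the spacelike correction appears. The series can also be summed outside their disc of convergence. In AdS$_5$, for example, this covers all $t_0$ below half the inverse temperature.

\textit{General states.}\ We now turn to (\ref{FG}), where the surfaces have no conserved momenta. For the strip $[x-\frac\ell2,x+\frac\ell2]$ on the Cauchy surface $t=t'=0$, the area and its first time derivatives have convergent expansions
\begin{align}\label{cauchy}
\A&=\A_{\rm vac}(\ell)+\sum_{k\geq0}A_k(x)\,\ell^{k+2},\nn\\
(\p_{t'}+\p_t)\A&=\sum_{k\geq0}B_k(x)\,\ell^{k+2},\nn\\
(\p_{t'}-\p_t)\A&=C(x)\,\ell+O(\ell^2).
\end{align}
Einstein's equations trade depth in the bulk for time derivatives on the boundary. As a result, these coefficients determine every $P_k(x)\equiv\p_t^kP(0,x)$ through a triangular system,
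\begin{align}\label{rec}
C&=\frac{8b_0}{d-1}J,\nn\\
A_{2j}&=-b_jP_{2j}+R_{2j},\nn\\
B_{2j}&=-b_jP_{2j+1}+R_{2j+1}.
\end{align}
Here $R_k$ is a state-independent polynomial in $E,J,P_0,\dots,P_{k-1}$ and their $x$ derivatives, all at $t=0$. The diagonal entries are
\begin{equation}\label{bj}
b_j=\frac{\int_0^1u^{2j+1}\sqrt{1-u^{2n}}\,du}{c_1^{2j+2}\,4^j\,j!\,(\frac d2+1)_j}>0,
\end{equation}
so (\ref{rec}) can be solved at every order. No expansion in the amplitude of the state is involved.

It follows that \emph{two solutions (\ref{FG}) with the same equal-time areas, first time derivatives and energy density on an open interval of the Cauchy surface coincide near that interval.} They then have the same analytic continuation, and the same timelike RT surfaces on both sides of any horizon. The interval may be taken to be $(-t_0,t_0)$, as anticipated in \cite{GuoXu}. Moreover, the timelike area has a convergent expansion
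\begin{equation}\label{general}
\A(0,x;t_0,x)=\A_{\rm vac}(it_0)+\sum_{k\geq0}M_k(x)\,t_0^{k+2}.
\end{equation}
Each $M_k$ is a state-independent polynomial in $E$, $C$, the $A_{2j}$ with $2j\le k$, the $B_{2j}$ with $2j<k$, and their $x$ derivatives. The first two are
\begin{align}\label{M01}
M_0&=-\frac{d+1}{d-1}A_0+\frac{4d\,b_0}{(d-1)^2}E,\nn\\
M_1&=-\frac{d+1}{2(d-1)}B_0+\frac{d}{4(d-1)}\p_xC .
\end{align}

For the Schwarzschild black hole $A_0=b_0$ and $E=\frac{d-1}{d}$, so that $M_0=-\frac{d-3}{d-1}A_0$. The ratio of \cite{GuoXu} thus relies on the isotropy of the pressure, and (\ref{M01}) is its state-independent form. The energy density cannot be omitted from (\ref{general}). A constant perturbation with $J=0$ and $P=\frac{d+1}{d-1}E$ leaves all three functions in (\ref{cauchy}) unchanged at first order, yet it has $M_0\neq0$.

\textit{Absence of a relation of finite order.}\ The relations in \cite{GHZ,GuoXu} have the form
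\begin{equation}\label{finite}
\A(0,0;t_0,0)=\sum_{k=0}^{N}\int_{-t_0}^{t_0}dx\,K_k(t_0,x)\,\p_t^k\A(0,x;0,0),
\end{equation}
up to a state-independent term, with $N=1$ and distributions $K_k$. In contrast, (\ref{dual}) and (\ref{general}) involve derivatives of arbitrarily high order in the width. We now show that for general states this is unavoidable.

Let $\mathcal J(v)=\Gamma(\frac d2+1)(2/v)^{d/2}J_{d/2}(v)$. For $d\geq3$, consider the gravitational wave on pure AdS
\begin{align}\label{wave}
\delta\gamma_{xx}&=-(d-2)\,\delta\gamma_{yy}\nn\\
&=\epsilon\,z^d\mathcal J(\omega z)\cos\omega(t-t_0/2).
\end{align}
At first order in $\epsilon$, any fixed derivative of the spacelike areas is bounded by a power of $\omega$, uniformly over all spacelike strips in a bounded region. The same is true of $T_{\mu\nu}$. For the timelike strip we find instead, as $\omega\to\infty$,
\begin{equation}\label{growth}
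\delta\A(0,0;t_0,0)\sim\frac{\epsilon\,\mathcal N_d\,t_0^2}{(\omega t_0)^{\mu}}\exp\left[\frac{\omega t_0}{2}\cot\frac{\pi}{2(d-1)}\right],
\end{equation}
where $\mu=2+\frac{(d-1)(d-2)}{2d-3}$ and $\mathcal N_d>0$.

A distribution of compact support has finite order, so (\ref{finite}) would bound (\ref{growth}) by a power of $\omega$. Hence \emph{for $d\geq3$ no relation (\ref{finite}) with state-independent kernels holds for all states, whatever the values of $t_0>0$ and $N$.} The conclusion is unchanged if one enlarges the region to any bounded one, admits boosted strips, or adds finitely many derivatives of the stress tensor. The exponent in (\ref{growth}) vanishes exactly at $d=2$, where the relation of \cite{GHZ} applies.

\section{Discussion}

We have shown that the duality between RT surfaces inside and outside the horizon is exact for analytic static planar black holes. In pure Einstein gravity it extends to time-dependent and inhomogeneous states once the energy density is included.

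For $d\geq3$ the duality differs from causal evolution in an essential way. By (\ref{growth}), detecting an error of fixed size in the linear response of the timelike area requires exterior data whose precision is exponential in $\omega t_0$. The interior area is determined by the exterior, but this determination is unstable.

Our results concern the vacuum-connected complex saddle and its continuations. We have not addressed which saddle dominates for large strips \cite{Heller2,GuoKSW}, or the prescriptions that join real spacelike and timelike pieces \cite{Doi}. Analyticity of the metric is assumed throughout, since it is needed to define the complex surface. It would be interesting to find the minimal data for time-dependent states with bulk matter, and for states without the symmetry of the strip. Another question is how finite-$G_N$ effects modify the growth (\ref{growth}).

\clearpage\onecolumngrid
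\begin{center}{\large\bfseries Supplementary Material}\end{center}

\section{I: Derivation of Eq.~(\ref{dual}) in the main text}

We work in the Euclidean section of (\ref{static}), with $t=-i\tau$. Let $(\tau,x)$ be the separation of the edges. We parameterize the conserved momenta as
\begin{equation}
p_\tau=\p_\tau\A=\zeta^{-n}\sin\phi,\qquad p_x=\p_x\A=\zeta^{-n}\cos\phi .
\end{equation}
For the moment define
\begin{equation}\label{UVmetric}
U=\frac{z}{\sqrt g},\qquad V=\frac{z}{f\sqrt g},\qquad \kappa=\sin^2\phi,\qquad\Phi=1-\kappa+\kappa\frac VU,\qquad D=\sqrt{1-(z/\zeta)^{2n}\Phi}.
\end{equation}
We show below that these $U$ and $V$ agree with (\ref{UV}). The turning point $z_*$ is the zero of $D$ near $\zeta$. The first integrals of the area functional give
\begin{equation}\label{first}
\tau=I[V]\sin\phi,\qquad x=I[U]\cos\phi,\qquad \A=2\int_\delta^{z_*}\frac{U\,dz}{z^dD},\qquad
I[h]\equiv2\int_0^{z_*}\frac{dz}{z}\,\frac{(z/\zeta)^nh(z)}{D}.
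\end{equation}
At $\kappa=1$, the part of the area integral between $\delta$ and $z_h$ is (\ref{out}). If $D$ vanishes on this segment, the path is indented in the same way as the path that defines the full surface.

To evaluate $I[h]$, let $h$ be analytic with $h(0)=0$. The variable $w=z\Phi^{1/2n}$, which is also used in \cite{Chae}, is a holomorphic coordinate near $z=0$, uniformly in $\kappa\in[0,1]$. Expand $h\Phi^{-1/2}dz/z=\sum_{m\geq1}h_mw^m\,dw/w$. Residues do not depend on the coordinate, so $h_m={\rm Res}\,(h\Phi^{-1/2}w^{-m}dz/z)=[z^m]\,h\Phi^{-(m+n)/2n}$. Setting $w=\zeta u$ and using (\ref{cm}), we obtain
\begin{equation}\label{lemma}
I[h]=\sum_{m\geq1}c_m\zeta^m\,[z^m]\,h\,\Phi^{-\frac{m+n}{2n}} .
\end{equation}
For small $|\zeta|$ the series converges uniformly in $\kappa$.

Near $\phi=0$ this gives
\begin{equation}
x=\sum_m c_m\zeta^m[z^m]U+O(\phi^2),\qquad \tau=\phi\sum_mc_m\zeta^m[z^m]V+O(\phi^3).
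\end{equation}
At $\tau=0$ we have $\p_x\A=\zeta^{-n}$ and $-\p_t^2\A=\p_\tau^2\A=\lim_{\phi\to0}p_\tau/\tau$. The two sums are therefore the functions $\ell$ and $\tilde\ell$ of (\ref{data}), which proves that (\ref{UV}) and (\ref{UVmetric}) agree. The identity $mc_m\int_0^{\pi/2}(\sin\theta)^{m/n-1}d\theta=\pi$ turns (\ref{UV}) into
\begin{equation}
U(z)=\frac1\pi\int_0^{\pi/2}\frac{d\theta}{\sin\theta}\,\big(\zeta\p_\zeta\ell\big)\Big|_{\zeta=z(\sin\theta)^{1/n}},
\end{equation}
and likewise for $V$ and $\tilde\ell$. By analyticity these formulas hold for all $0<z<z_h$, and they supply the integrand of (\ref{out}) from real data. The formula for $U$ is the inversion of \cite{Bilson}.

For the area, consider the Legendre transform. Up to terms that vanish with $\delta$,
\begin{equation}
W\equiv\A-p_\tau\tau-p_xx=2\int_\delta^{z_*}dz\,z^{-d}\,UD .
\end{equation}
The integrand vanishes at $z_*$. A variation of $\Phi$ at fixed $\zeta$ and $U$ thus gives the finite result
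\begin{equation}\label{dW}
\delta W=-\tfrac12\zeta^{-n}I[U\,\delta\Phi].
\end{equation}
We apply this to $\p_\kappa\Phi$, insert (\ref{lemma}) and integrate from $0$ to $\kappa$. The result is
\begin{equation}
W(\zeta,\kappa)-W(\zeta,0)=\sum_m\frac{n\,c_m}{m-n}\,\zeta^{m-n}\,[z^m]\,U\left(\Phi^{\frac{n-m}{2n}}-1\right),
\end{equation}
with the limit understood at $m=n$. From (\ref{first}) we also have
\begin{equation}
p_\tau\tau+p_xx=\zeta^{-n}I[U\Phi]=\sum_mc_m\zeta^{m-n}[z^m]\,U\Phi^{\frac{n-m}{2n}} .
\end{equation}
Adding the changes of these two quantities, we find for a strip of arbitrary orientation
\begin{equation}
\A=\A_s(\zeta)+\sum_m\frac{m\,c_m}{m-n}\,\zeta^{m-n}\,[z^m]\,U\left(\Phi^{\frac{n-m}{2n}}-1\right).
\end{equation}

At $\phi=\pi/2$ we have $x=0$, $\Phi=V/U$ and $\tau=\sum_m\tau_m\zeta^m$. This series is invertible because $\tau_1=c_1\neq0$. Since $d\A_s/d\zeta=\zeta^{-n}\ell'(\zeta)$, the function $\A_s$ is a convergent Laurent series plus $n\ell_n\log\zeta$. We may therefore continue $\tau\to it_0$ term by term, which proves (\ref{dual}).

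Finally, take two metrics with the same $g$ and with $f_2-f_1=\varepsilon z^s+O(z^{s+1})$, where $\varepsilon\ne0$. The variation of $\A$ at fixed $\tau$ equals that of $W$ at fixed $\zeta$. Integrating (\ref{dW}) along the linear interpolation from $f_1$ to $f_2$ gives
\begin{equation}
\A_2-\A_1=\tfrac12\varepsilon\,c_{s+1}\,(it_0/c_1)^{s+1-n}\,[1+O(t_0)] .
\end{equation}
The timelike areas therefore differ. The equal-time areas agree because they depend only on $g$, and their first time derivatives at $x\neq0$ vanish by time reflection.

\section{II: The strip in the Schwarzschild black hole}

For $f=g=1-z^d$ we have $U=zf^{-1/2}$ and $U/V=f$. Hence $\ell_m=c_m[z^{m-1}]f^{-1/2}$ and $\tau_m=c_m[z^{m-1}]f^{m/2n-1}$. With $m=dk+1$ and $\sigma_k=(dk+1)/2n$, the binomial series gives
\begin{equation}
\ell_m=c_m\frac{(1/2)_k}{k!},\qquad\tau_m=c_m\frac{(1-\sigma_k)_k}{k!}.
\end{equation}
This proves (\ref{rk}). In particular,
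\begin{equation}
r_1=\frac{d-3}{d-1},\qquad r_2=-\frac{2d-5}{(d-1)^2},\qquad r_1^2-r_2=\frac{(d-2)^2}{(d-1)^2}.
\end{equation}

Let $d\geq3$. Expanding the area integral in $z^d$ shows that the finite part of $\A_s$ contains only the powers $\zeta^{dk+2-d}$, none of which is constant. The finite parts of the two areas are then $\sum_m\frac{m}{m-n}\ell_m\zeta^{m-n}$ and $\sum_m\frac{m}{m-n}\tau_m\zeta^{m-n}$. Write $\ell/c_1=\xi=\zeta(1+e_1\zeta^d+e_2\zeta^{2d}+\dots)$. Inverting this series,
\begin{equation}
\frac{d\A_s}{d\ell}=\zeta^{-n}=\xi^{-n}\left[1+ne_1\xi^d+n\left(e_2-\tfrac{d+2}{2}e_1^2\right)\xi^{2d}+\dots\right],
\end{equation}
so that
\begin{equation}
\alpha_d=\frac{ne_1}{2c_1},\qquad\alpha_d'=\frac{ne_2}{(d+2)c_1^{d+1}}-\frac{2\alpha_d^2}{nc_1^{\,n}} .
\end{equation}
For the Euclidean temporal strip, $e_k$ is replaced by $r_ke_k$. Its coefficients are thus $r_1\alpha_d$ and $r_2\alpha_d'-2(r_1^2-r_2)\alpha_d^2/(nc_1^n)$. Setting $\tau=it_0$ gives (\ref{second}).

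To go beyond the disc of convergence, put $a=d/2n$ and write
\begin{equation}
\tau(\zeta)=2\int_0^1\frac{h(\zeta u)\,u^{n-1}du}{\sqrt{1-u^{2n}}},\qquad
h(w)=\sum_k\frac{(1-\sigma_k)_k}{k!}w^{dk+1}=\sum_kw^{dk+1}\frac{\sin\pi\sigma_k}{\pi}\int_0^1v^{\sigma_k-1}(1-v)^{k-\sigma_k}dv .
\end{equation}
Under the last integral the sum consists of two geometric series, with ratios $e^{\pm i\pi a}v^a(1-v)^{1-a}w^d$. Hence $h$ is holomorphic away from the radial slits $w^d\in e^{\pm i\pi a}[a^{-a}(1-a)^{a-1},\infty)$. This domain is star-shaped, so $\tau$ and $\zeta^n$ times the finite timelike area are holomorphic on it as well.

By Lindel\"of's theorem \cite{Hardy}, a function $\sum_m a_m\zeta^m$ that is holomorphic on a star-shaped domain equals $\lim_{\varepsilon\to0^+}\sum_m m^{-\varepsilon m}a_m\zeta^m$ throughout that domain. This sums both series on the slit plane. The definition of $w$ gives $h=z/[1-(1-a)z^d]$, which increases from $0$ to $1/a$ as $w$ runs over the positive axis. When $d$ is a multiple of four, $\tau(is)=i\tau(s)$. The ray $\zeta=is$ then covers $0<t_0<\pi/(na)=2\pi/d$, and the upper end is half the inverse temperature.

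\section{III: Small strips in a general state}

We first show that the area in (\ref{FG}) is holomorphic in the size and orientation of the strip. The idea of rescaling the flow to make it regular at the boundary, and of reading the boundary Taylor series from short geodesics, is taken from the Riemannian problem studied in \cite{GGSU}.

With $\Omega^2=\gamma_{yy}^{d-2}$, the area functional is $\int z^{-n}\Omega\sqrt{dz^2+\gamma_{ab}dX^adX^b}$. Its momenta obey $p_z^2+\gamma^{ab}p_ap_b=\Omega^2z^{-2n}$. Define
\begin{equation}
\varpi=z^np_z,\qquad Q=\Omega^2-z^{2n}\gamma^{ab}p_ap_b .
\end{equation}
After multiplying the Hamiltonian vector field by $z^n$, Hamilton's equations become
\begin{equation}\label{flow}
\dot z=\varpi,\qquad\dot\varpi=\tfrac12\p_zQ,\qquad\dot X^a=z^n\gamma^{ab}p_b,\qquad\dot p_a=\tfrac12z^{-n}\p_aQ,
\end{equation}
with the conserved constraint $\varpi^2=Q$. The dot denotes $d/d\sigma$. Since $Q=1+O(z^{n+1})$, the right-hand sides are holomorphic at $z=0$. The surface leaves the boundary with $\varpi=1$ and returns with $\varpi=-1$. Its area is $\int\Omega^2z^{-n}d\sigma$. Adding and subtracting $\frac{1}{n-1}\frac{d}{d\sigma}(\varpi z^{1-n})$ in the integrand gives
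\begin{equation}\label{Afin}
\A=\frac{2}{(d-2)\delta^{d-2}}+\A_{\rm fin}+O(\delta^2),\qquad
\A_{\rm fin}=\int d\sigma\left[z^n\gamma^{ab}p_ap_b+\frac{z^{1-n}\p_zQ}{2(n-1)}\right].
\end{equation}
This integrand is also holomorphic at $z=0$.

Write the edges as $X_c\mp\Delta/2$, with $\Delta=\lambda e$ and $e=(\sinh\chi,\cosh\chi)$. An equal-time strip has $\chi=0$ and $\lambda=\ell$. A Euclidean temporal strip has $\chi=-i\pi/2$ and $\lambda=\tau_0$, and the timelike strip has $\chi=-i\pi/2$ and $\lambda=it_0$. Rescaling the coordinates gives $\A_{\rm fin}=\lambda^{2-d}F(\lambda,\chi,X_c)$. Here $F$ is the finite area for edges at $\mp e/2$ in the metric $\gamma(\lambda z,X_c+\lambda X)$. This metric is holomorphic in $\lambda$ and equals $\eta$ at $\lambda=0$.

At $\lambda=0$, and for any complex $\chi$, the system (\ref{flow}) has the solution
\begin{equation}\label{vacsurf}
p^a=c_1^ne^a,\qquad z=\frac{u}{c_1},\qquad X=\pm\frac{e\,Y(u)}{c_1},\qquad Y(u)=\int_u^1\frac{s^nds}{\sqrt{1-s^{2n}}},
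\end{equation}
with $0\le u\le1$ and $Y(0)=c_1/2$. Solutions of (\ref{flow}) depend holomorphically on initial data and parameters. So does the value of $\sigma$ at which the surface returns to $z=0$, because $\dot z=-1$ there. In the vacuum, the displacement of the endpoint is $c_1(p^2)^{-(n+1)/2n}p$. The Jacobian of this map at (\ref{vacsurf}) has the nonzero eigenvalues $c_1^{-n}$ and $-c_1^{-n}/n$.

The implicit function theorem now shows that $F$ is holomorphic for small $|\lambda|$, uniformly for $\chi$ in compact sets and locally in $X_c$. It is also holomorphic in any further parameters on which the metric depends holomorphically. Thus
\begin{equation}\label{series}
\A=\A_{\rm vac}(\lambda)+\sum_{k\geq0}\lambda^{k+2}F_k(\chi,X_c)
\end{equation}
converges for small $|\lambda|$ and describes spacelike and timelike strips together.

To find the structure of $F_k$, write the rescaled metric as $\eta+\sum_{N\geq d}\lambda^N\gamma^{(N)}$, where $\gamma^{(N)}$ is a homogeneous polynomial of degree $N$ in $(z,X)$. Treat the finitely many coefficients of $\lambda^N\gamma^{(N)}$ with $N\le d+k$ as independent parameters. The remaining terms change $F$ by $O(\lambda^{d+k+1})$. Taylor expansion in these parameters shows that $F_k$ is a state-independent polynomial in the coefficients of the $\gamma^{(N)}$. In each monomial the degrees $N$ add up to $d+k$.

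We next use the Fefferman-Graham theorem \cite{FeffermanGraham,deHaro}. For a flat boundary metric, the Einstein equations require $T_{\mu\nu}$ to be traceless and conserved. They fix the coefficient of $z^N$ in $\gamma_{\mu\nu}$ as a universal polynomial in derivatives of $T_{\mu\nu}$. This polynomial has weight $N$, where $T$ has weight $d$ and each derivative has weight one. The part of $\gamma_{\mu\nu}$ linear in $T$ is $z^dH_{\mu\nu}$, with
\begin{equation}\label{H}
H_{\mu\nu}(z^2,X)=\sum_{j\geq0}\frac{z^{2j}(\p_t^2-\p_x^2)^j}{4^j\,j!\,(\frac d2+1)_j}\,T_{\mu\nu}(X).
\end{equation}
It follows that $F_k$ is the sum of a term linear in $T$ with exactly $k$ derivatives, and nonlinear terms with at most $k-d$ derivatives.

The linear term is the first variation of the area. By extremality it is evaluated on the vacuum surface (\ref{vacsurf}), along which the relative change of the area element is $\frac12z^d[(d-2)H_{yy}+u^{2n}e^ae^bH_{ab}]$. Using $(d-2)H_{yy}=-\eta^{ab}H_{ab}$, we obtain
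\begin{equation}\label{var}
\delta\A=\frac{1}{2c_1^2}\sum_\pm\int_0^1\frac{u\,du}{\sqrt{1-u^{2n}}}\left(u^{2n}\Delta^a\Delta^b-\Delta^2\eta^{ab}\right)H_{ab}\!\left(\frac{u^2\Delta^2}{c_1^2},\,X_c\pm\frac{\Delta\,Y(u)}{c_1}\right),
\end{equation}
where $\Delta^2=\eta_{ab}\Delta^a\Delta^b$.

\section{IV: Derivation of Eqs.~(\ref{rec})--(\ref{M01}) in the main text}

At the lowest order $H_{ab}=T_{ab}(X_c)$. The Beta integrals $\int_0^1u(1-u^{2n})^{-1/2}du$ and $\int_0^1u(1-u^{2n})^{1/2}du$ have the ratio $\frac{d+1}{d-1}$. Hence (\ref{var}) gives
\begin{equation}\label{F0}
\lambda^2F_0=\frac{b_0}{d-1}\left[2\,T_{ab}\Delta^a\Delta^b-(d+1)\Delta^2(P-E)\right].
\end{equation}
For equal-time strips this is the known dependence of the EE on energy and pressure \cite{Allahbakhshi,Blanco}. On such a strip $\p_{t'}-\p_t=2\,\p/\p\Delta^t=(2/\ell)\p_\chi$. We read off
\begin{equation}\label{lowest}
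A_0=b_0\left(\frac{d+1}{d-1}E-P\right),\qquad C=\frac{8b_0}{d-1}J,\qquad M_0=b_0\left(\frac{d+1}{d-1}P-E\right).
\end{equation}

For the higher orders, take $\Delta=(0,\ell)$ and $X_c=(t,x)$. Equation (\ref{var}) becomes
\begin{equation}
\delta\A=\frac{\ell^2}{2c_1^2}\sum_\pm\int_0^1u\,du\left[\frac{H_{tt}}{\sqrt{1-u^{2n}}}-\sqrt{1-u^{2n}}\,H_{xx}\right],
\end{equation}
with $H$ evaluated at $z=u\ell/c_1$ and $(t,x\pm\ell Y/c_1)$. The displacement from the center produces only $x$ derivatives. By (\ref{H}), the term $\p_t^{2j}P$ enters $F_{2j}$ with the coefficient $-b_j$ given in (\ref{bj}).

We eliminate time derivatives of $E$ and $J$ with (\ref{cons}). This gives $\p_tE=\p_xJ$, $\p_t^iE=\p_x^2\p_t^{i-2}P$ for $i\geq2$, and $\p_t^iJ=\p_x\p_t^{i-1}P$ for $i\ge1$. Every other linear term of $F_{2j}$ then contains at most $2j-2$ time derivatives of $P$. By Sec.~III, the nonlinear terms contain at most $2j-d$. Therefore, at every time $t$,
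\begin{equation}
F_{2j}\big|_{\chi=0}=-b_j\,\p_t^{2j}P+R_{2j},
\end{equation}
where $R_{2j}$ is a polynomial in $E$, $J$, the $\p_t^iP$ with $i<2j$, and their $x$ derivatives. At $t=0$ this is the second line of (\ref{rec}).

The operator $\p_{t'}+\p_t$ differentiates with respect to the time of the center. So $B_{2j}=-b_jP_{2j+1}+R_{2j+1}$ with $R_{2j+1}=\p_tR_{2j}$. After another use of (\ref{cons}), $R_{2j+1}$ contains at most $2j$ time derivatives of $P$. This completes the proof of (\ref{rec}).

Given $E$, $C$, $A_{2j}$ and $B_{2j}$ on an interval, the first line of (\ref{rec}) determines $J$. The other two determine $P_0,P_1,P_2,\dots$ in turn, as polynomials in the data and their $x$ derivatives. All derivatives of $T_{\mu\nu}$ on the interval are then known. The Fefferman-Graham theorem fixes the Taylor series of the metric there, and analyticity fixes the metric in a neighborhood. This proves the uniqueness statement.

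For (\ref{general}), set $\lambda=it_0$, $\chi=-i\pi/2$ and $X_c=(t_0/2,x)$ in (\ref{series}). The sum is holomorphic near $t_0=0$. Its coefficient of $t_0^{k+2}$ is a universal polynomial in derivatives of $T_{\mu\nu}$ at $(0,x)$ of order at most $k$. It therefore involves only $E,J,P_0,\dots,P_k$ and their $x$ derivatives, and substituting the solution of (\ref{rec}) gives $M_k$.

Eliminating $P$ from (\ref{lowest}) gives the first line of (\ref{M01}). Next, $F_1=0$, because odd orders cancel between the two signs in (\ref{var}) and nonlinear terms start at $k=d$. Thus $M_1$ comes only from the displacement of the center, and $M_1=\frac12\p_tM_0$. With $\p_tA_0=B_0$ and $\p_tE=\frac{d-1}{8b_0}\p_xC$ we obtain the second line of (\ref{M01}).

Finally, for constant $T_{\mu\nu}$ the whole first variation is (\ref{F0}). If $J=0$ and $P=\frac{d+1}{d-1}E$, it equals $\frac{4d\,b_0}{(d-1)^2}E\,(\Delta^t)^2$. This vanishes on equal-time strips together with its first derivatives, and it is nonzero on timelike strips.

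\section{V: Derivation of Eq.~(\ref{growth}) in the main text}

The wave (\ref{wave}) is (\ref{H}) with $E=J=0$ and $P=\epsilon\cos\omega(t-t_0/2)$. For a spacelike strip, $\omega$ enters (\ref{var}) through a cosine of real argument and through $\mathcal J(\sqrt s)$ with $s=\omega^2u^2\Delta^2/c_1^2\geq0$. Poisson's integral gives $|\mathcal J|\leq1$ on the real axis. Each $s$ derivative of $\mathcal J(\sqrt s)$ is a constant times the same function with the Bessel order raised by one, so it is bounded too. Derivatives of $\delta\A$ of order $N$ with respect to the endpoints are therefore $O(\omega^{2N})$, uniformly on bounded sets with $\Delta^2\ge0$.

For the timelike strip, (\ref{var}) gives
\begin{equation}
\delta\A=\epsilon\,\frac{t_0^2}{c_1^2}\,G\!\left(\frac{\omega t_0}{c_1}\right),\qquad
G(v)=\int_0^1\frac{u\,du}{\sqrt{1-u^{2n}}}\,\mathcal J(ivu)\cos\big(vY(u)\big).
\end{equation}
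The integrand is exponentially large but oscillates, so we deform the contour. Set $u=(\cos\theta)^{1/n}$ and extend $Y$ to an odd function of $\theta$. Define $Z=u+iY$ and $\mathcal K(w)=e^{-w}\mathcal J(iw)$. Then
\begin{equation}\label{Gtheta}
G(v)=\frac1{2n}\int_{-\pi/2}^{\pi/2}d\theta\;u^{2-n}\,\mathcal K(vu)\,e^{vZ},\qquad\frac{dZ}{d\theta}=\frac in\,e^{i\theta}u^{1-n}.
\end{equation}
For $|\arg w|\leq\pi/4$, the large-argument expansion of the Bessel function $I_{d/2}$ gives
\begin{equation}\label{K}
\mathcal K(w)\sim k_0\,w^{-\frac{n+2}{2}},\qquad|\mathcal K(w)|\leq{\rm const}\,(1+|w|)^{-\frac{n+2}2},\qquad k_0=\frac{2^{d/2}\Gamma(\frac d2+1)}{\sqrt{2\pi}} .
\end{equation}

In the half-strip $|{\rm Re}\,\theta|<\pi/2$, ${\rm Im}\,\theta>0$ we have ${\rm Re}\cos\theta>0$. The integrand is holomorphic there, and $|\arg u|\le\vartheta\equiv\pi/2n\leq\pi/4$. The singularities at the corners are integrable. As ${\rm Im}\,\theta\to\infty$, the derivative $dZ/d\theta$ decays exponentially, so $Z$ tends uniformly to a constant $Z_\infty$. This constant is real, because $Z$ is real on the imaginary axis. By (\ref{K}), the integrand decays as $|u|^{1-3n/2}$. We may thus move the contour onto the two vertical edges, whose contributions are complex conjugates.

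On the right edge $\theta=\frac\pi2+is$ and $u=re^{-i\vartheta}$, with $r^n=\sinh s$. Equation (\ref{Gtheta}) gives $dZ=e^{-i\vartheta}(1-\tanh s)\,dr$, so
\begin{equation}
Z=Z_\infty-e^{-i\vartheta}\rho(r),\qquad\rho(r)=\int_r^\infty\left(1-\frac{r'^{\,n}}{\sqrt{1+r'^{\,2n}}}\right)dr' .
\end{equation}
At $r=0$ we have $Z=ic_1/2$. The imaginary and real parts of this condition give $\rho(0)\sin\vartheta=c_1/2$ and
\begin{equation}
Z_\infty=\frac{c_1}{2}\cot\vartheta .
\end{equation}
With $\tilde v=ve^{-i\vartheta}$ and $d\theta=inr^{n-1}dr/\sqrt{1+r^{2n}}$, we arrive at the exact representation
\begin{equation}\label{Gexact}
G(v)=e^{vZ_\infty}\,{\rm Re}\left[e^{-2i\vartheta}\int_0^\infty\frac{r\,dr}{\sqrt{1+r^{2n}}}\,\mathcal K(\tilde vr)\,e^{-\tilde v\rho(r)}\right].
\end{equation}

Let $q=2n-1$. The function $\rho$ is positive and decreasing, and $\rho\sim r^{-q}/2q$ at large $r$. Since ${\rm Re}\,\tilde v=v\cos\vartheta>0$, the range $r\le1$ contributes an exponentially small amount to the integral. For $r\geq1$ the integrand is bounded by a constant times $v^{-(n+2)/2}r^{-3n/2}\exp(-cvr^{-q})$, for some $c>0$. After rescaling $r$ by $v^{1/q}$, dominated convergence shows that the integral is asymptotic to
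\begin{equation}
k_0\,\tilde v^{-\frac{n+2}2}\int_0^\infty dr\,r^{-3n/2}\exp\left(-\frac{\tilde v}{2q\,r^{q}}\right)=\frac{k_0(2q)^\nu\Gamma(\nu)}{q}\,\tilde v^{-\mu},
\end{equation}
where
\begin{equation}
\nu=\frac{3n-2}{2q},\qquad\mu=\frac{n+2}{2}+\nu=2+\frac{n(n-1)}{q}.
\end{equation}
The phase inside the real part in (\ref{Gexact}) is then $(\mu-2)\vartheta=\pi(n-1)/2q$. It lies in $(0,\pi/4)$, so the leading term does not cancel. Substituting $v=\omega t_0/c_1$ proves (\ref{growth}), with
\begin{equation}
\mathcal N_d=c_1^{\,\mu-2}\,\frac{k_0(2q)^\nu\Gamma(\nu)}{q}\,\cos\frac{\pi(d-2)}{2(2d-3)}>0 .
\end{equation}

\begin{thebibliography}{00}

\bibitem{Susskind}
L.~Susskind, L.~Thorlacius and J.~Uglum, ``The stretched horizon and black hole complementarity,'' Phys. Rev. D \textbf{48}, 3743 (1993) [arXiv:hep-th/9306069].

\bibitem{RT}
S.~Ryu and T.~Takayanagi, ``Holographic derivation of entanglement entropy from AdS/CFT,'' Phys. Rev. Lett. \textbf{96}, 181602 (2006) [arXiv:hep-th/0603001].

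\bibitem{HRT}
V.~E.~Hubeny, M.~Rangamani and T.~Takayanagi, ``A covariant holographic entanglement entropy proposal,'' JHEP \textbf{07}, 062 (2007) [arXiv:0705.0016].

\bibitem{Doi}
K.~Doi, J.~Harper, A.~Mollabashi, T.~Takayanagi and Y.~Taki, ``Pseudoentropy in dS/CFT and timelike entanglement entropy,'' Phys. Rev. Lett. \textbf{130}, 031601 (2023) [arXiv:2210.09457]; ``Timelike entanglement entropy,'' JHEP \textbf{05}, 052 (2023) [arXiv:2302.11695].

\bibitem{Heller1}
M.~P.~Heller, F.~Ori and A.~Serantes, ``Geometric interpretation of timelike entanglement entropy,'' Phys. Rev. Lett. \textbf{134}, 131601 (2025) [arXiv:2408.15752].

\bibitem{Heller2}
M.~P.~Heller, F.~Ori and A.~Serantes, ``Temporal entanglement from holographic entanglement entropy,'' Phys. Rev. X \textbf{15}, 041022 (2025) [arXiv:2507.17847].

\bibitem{Anegawa}
T.~Anegawa and K.~Tamaoka, ``Black hole singularity and timelike entanglement,'' JHEP \textbf{10}, 182 (2024) [arXiv:2406.10968].

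\bibitem{Afrasiar}
M.~Afrasiar, J.~K.~Basak and K.-Y.~Kim, ``Aspects of holographic timelike entanglement entropy in black hole backgrounds,'' [arXiv:2512.21327].

\bibitem{LiYang}
Z.-H.~Li and R.-Q.~Yang, ``Black hole interior and time-like entanglement entropy,'' JHEP \textbf{10}, 012 (2026) [arXiv:2601.18319].

\bibitem{GHZ}
W.-z.~Guo, S.~He and Y.-X.~Zhang, ``Relation between time- and spacelike entanglement entropy,'' Phys. Rev. D \textbf{112}, 086020 (2025) [arXiv:2402.00268].

\bibitem{GuoXu}
W.-z.~Guo and J.~Xu, ``Duality of Ryu-Takayanagi surfaces inside and outside the horizon,'' [arXiv:2502.16774].

\bibitem{GuoEssay}
W.-z.~Guo, ``Measuring the black hole interior from the exterior,'' [arXiv:2505.09878].

\bibitem{Higher}
Z.-X.~Zhao, L.~Zhao and S.~He, ``Timelike entanglement entropy in higher curvature gravity,'' JHEP \textbf{12}, 156 (2025) [arXiv:2509.04181].

\bibitem{FirstLaw}
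G.-Y.~Li, M.-H.~Xiao, S.~He and J.-R.~Sun, ``Entanglement first law for timelike entanglement entropy and linearized Einstein's equation,'' [arXiv:2511.17098].

\bibitem{LiuGuoHe}
T.~Liu, W.-z.~Guo and S.~He, ``Entanglement of general subregions in time-dependent states,'' JHEP \textbf{07}, 087 (2026) [arXiv:2512.19955].

\bibitem{Bernamonti}
A.~Bernamonti, F.~Galli, M.~P.~Heller, F.~Ori and A.~Serantes, ``Temporal entanglement from twist correlators in 2d conformal field theory and holography,'' [arXiv:2607.14012].

\bibitem{Bilson}
S.~Bilson, ``Extracting spacetimes using the AdS/CFT conjecture: Part II,'' JHEP \textbf{02}, 050 (2011) [arXiv:1012.1812].

\bibitem{Chae}
J.-S.~Chae, ``Covariant holographic entanglement entropy inversion to reconstruct bulk geometry,'' [arXiv:2605.16459].

\bibitem{Feng}
H.~Feng, T.-S.~Chen and S.-F.~Wu, ``Metric reconstruction from timelike entanglement entropy,'' [arXiv:2608.16517].

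\bibitem{GuoKSW}
W.-z.~Guo, ``Selecting complex extremal surfaces with the Kontsevich--Segal--Witten criterion,'' [arXiv:2607.21030].

\bibitem{Hardy}
G.~H.~Hardy, \textit{Divergent Series} (Oxford University Press, 1949), Theorem 32.

\bibitem{GGSU}
C.~R.~Graham, C.~Guillarmou, P.~Stefanov and G.~Uhlmann, ``X-ray transform and boundary rigidity for asymptotically hyperbolic manifolds,'' Ann. Inst. Fourier \textbf{69}, 2857 (2019) [arXiv:1709.05053].

\bibitem{FeffermanGraham}
C.~Fefferman and C.~R.~Graham, \textit{The Ambient Metric}, Ann. of Math. Stud. \textbf{178} (Princeton University Press, 2012) [arXiv:0710.0919].

\bibitem{deHaro}
S.~de~Haro, S.~N.~Solodukhin and K.~Skenderis, ``Holographic reconstruction of spacetime and renormalization in the AdS/CFT correspondence,'' Commun. Math. Phys. \textbf{217}, 595 (2001) [arXiv:hep-th/0002230].

\bibitem{Allahbakhshi}
D.~Allahbakhshi, M.~Alishahiha and A.~Naseh, ``Entanglement thermodynamics,'' JHEP \textbf{08}, 102 (2013) [arXiv:1305.2728].

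\bibitem{Blanco}
D.~D.~Blanco, H.~Casini, L.-Y.~Hung and R.~C.~Myers, ``Relative entropy and holography,'' JHEP \textbf{08}, 060 (2013) [arXiv:1305.3182].

\end{thebibliography}

\end{document}
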